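\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\B{\mathbb B}

\begin{document}
\title[Non-periodic overdetermined domains]{Non-periodic domains for Serrin's overdetermined problem in an infinite cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta u+f(u)=0$ with zero Dirichlet and constant Neumann data in unbounded domains contained in a cylinder. Such domains are rotationally symmetric. For the planar torsion equation they were recently shown to be periodic, in analogy with the Korevaar--Kusner--Solomon theorem. We prove that periodicity fails for general $f$ in every dimension $n\ge2$. For an open and dense set of nonlinearities, we construct domains coded by all bi-infinite sequences of two symbols. Uncountably many of them have no end asymptotic to a periodic domain. The nonlinearity can be a positive, increasing and convex polynomial.
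\end{abstract}

\maketitle

\section{Introduction}
In 1971, Serrin \cite{Se} studied the overdetermined problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&\Delta u+f(u)=0,\quad u>0&&\text{in }\Omega\subset\R^n,\\
&u=0,\quad \partial_\nu u=-c&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
and proved that a bounded smooth domain supporting a solution is a ball. Here $c>0$ is a constant and $\nu$ is the outer normal. For $n=2$, the function $u$ is the stream function of a steady Euler flow with vorticity function $f$ and constant pressure on the free boundary.

The study of unbounded domains goes back to Berestycki, Caffarelli and Nirenberg \cite{BCN}, and it has been guided by the theory of constant mean curvature surfaces. Korevaar, Kusner and Solomon \cite{KKS} proved that a noncompact properly embedded surface of constant mean curvature lying in a solid cylinder of $\R^3$ is a Delaunay surface. It is therefore rotationally symmetric and periodic. The first of these properties carries over to \eqref{P} for every Lipschitz $f$: Ros and Sicbaldi \cite{RS} showed that an unbounded domain which lies in a cylinder and supports a solution has, after a rigid motion, the form
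\begin{equation}\label{tube}
\Omega=\{(x,y)\in\R\times\R^{n-1}:\ |y|<h(x)\}.
\end{equation}
Their theorem leaves the second property open.

\begin{question}\label{Q}
If \eqref{P} has a bounded solution in a domain \eqref{tube} with $h$ bounded, must $h$ be periodic? If not, must the ends of $\Omega$ be asymptotic to periodic domains?
\end{question}

Non-constant periodic profiles were found for $f(t)=\lambda t$ in \cite{Si,SS}, for constant $f$ in \cite{FMW}, for the Allen--Cahn nonlinearity in \cite{DPW}, and for general nonlinearities in \cite{RSW}. To our knowledge, all previously known examples of the form \eqref{tube} with bounded $h$ are periodic. For $n=2$ and $f\equiv2$, Cerezo, Fern\'andez and Mira \cite{CFM} built a global family of periodic bands and conjectured that there are no other bands. Hauswirth and Mira \cite{HM} recently proved this conjecture, so that Question \ref{Q} has an affirmative answer in that case. They also propose the broader aim of classifying the solutions of \eqref{P} according to their topology.

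For the equation on the whole space, quasiperiodic solutions decaying in all but one variable were constructed for some $f$ by Pol\'a\v cik and Valdebenito \cite{PV}. Their KAM argument uses two oscillatory modes of the linearized equation. A flat band for \eqref{P} has exactly one such mode, whatever $f$ is (Lemma \ref{lem:spec}), so a different mechanism is needed here.

\subsection{Main results}
We answer both parts of Question \ref{Q} in the negative. We give $C^1([0,\infty))$ the topology of $C^1$ convergence on bounded intervals. For an irrational $\varpi\in(0,1)$, the sequence $s_j=\lfloor(j+1)\varpi\rfloor-\lfloor j\varpi\rfloor$ is called the Sturmian sequence of slope $\varpi$.

\begin{theorem}\label{thm:main}
Let $n\ge2$. There is an open and dense set of functions $f\in C^1([0,\infty))$ with the following property. For some $c>0$ and every $s\in\{0,1\}^{\Z}$, problem \eqref{P} has a bounded solution in a domain $\Omega_s=\{|y|<h_s(x)\}$, where $0<\inf h_s\le\sup h_s<\infty$, and:
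\begin{itemize}
\item[(1)] if $\Omega_s$ and $\Omega_{s'}$ are congruent, then $s'$ is a shift of $s$ or of the reversal of $s$;
\item[(2)] if $s$ is not periodic, then $h_s$ is not periodic;
\item[(3)] if $s$ is Sturmian, then no locally uniform limit of translates of $h_s$ is periodic. Different slopes give non-congruent domains.
\end{itemize}
If $n=2$, the constant $c>0$ can be prescribed in advance, and the open dense set then depends on $c$.
\end{theorem}

Constant functions count as periodic. The next result gives concrete nonlinearities. Throughout the paper, $p>1$ is fixed with $(n-2)p<n+2$.

\begin{theorem}\label{thm:explicit}
Let $n\ge2$ and $A>0$. For all sufficiently large $\Lambda$, the function
\[
f(t)=2+\Lambda(t-A)_+^p
\]
has the property in Theorem \ref{thm:main}, and the domains converge in $C^{2,1/2}$ to a straight cylinder as $\Lambda\to\infty$, uniformly in $s$. The property also holds for some polynomial $f$ with $f,f',f''>0$ on $[0,\infty)$. In that case the domains are real analytic.
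\end{theorem}

\begin{remark}
The first nonlinearity agrees with that of \cite{HM} on the arbitrarily long interval $[0,A]$. Thus the periodicity theorem of \cite{HM} does not extend to general $f$, even among positive, nondecreasing and convex functions.
\end{remark}

\begin{remark}
The topology in Theorem \ref{thm:main} permits large changes of $f$ at large values of $t$, and our proof of density uses this. In particular, no hypothesis on the restriction of $f$ to a fixed bounded interval can force periodicity. We do not decide Question \ref{Q} for particular nonlinearities such as $\lambda t$ or $t^p$.
\end{remark}

\subsection{Ideas of the proofs}
We start from a straight cylinder solution $U(|y|)$ for a nonlinearity $f_0$ and add the term $\Lambda(t-A)_+^p$, with $A>\max U$. Then $U$ is still a solution. Changing a nonlinearity only outside the range of a one-dimensional profile is a device used by Huang, Xie and Zhang \cite{HXZ} for Euler flows between rigid walls. In our problem the added term supports narrow spikes on the axis, each of which acts as a point source of small mass $m$. Their profile is the one known from the plasma problem \cite{FW,DY}. Concentrated vortices beneath a free surface were constructed in \cite{SWZ}.

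The linearized problem at $U$ has one oscillatory mode, and the other modes decay exponentially. If spikes are placed at the points $x_j$ of the axis, the amplitude of the oscillatory mode satisfies, to leading order,
\[
a''+\omega^2a=-m\gamma\sum_j\delta_{x_j},
\]
where $\omega$ and $\gamma$ are positive constants. Problem \eqref{P} has a conserved flux, whose leading non-constant part is $\frac12(a'^2+\omega^2a^2)$. A spike can therefore sit only where its impulse preserves this quantity, that is, where it changes $a'$ from $m\gamma/2$ to $-m\gamma/2$. Such a position recurs in every period $T=2\pi/\omega$, and we are free to use it or to wait one more period. These choices are recorded by $s$.

The main difficulty is that the oscillatory mode prevents us from inverting the linearized operator on bounded functions. We instead prescribe the flux in every gap between spikes. The complex amplitude at each spike is then the transversal intersection of two circles, and errors do not accumulate along the chain. The translation mode of each spike is treated with a Lagrange multiplier. As is common in gluing constructions, the conservation law shows at the end that the multipliers vanish.

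\subsection{Organization of the paper}
In Section \ref{sec2} we state an existence result for chains of spikes, deduce both theorems from it, and transfer the problem to a fixed cylinder. The chains are constructed in Section \ref{sec3}. Appendix \ref{appA} treats the nondegeneracy of one spike, and Appendix \ref{appB} contains the linear estimates.

\section{Non-periodic domains from chains of spikes}\label{sec2}
We write $X=(x,y)$ and $r=|y|$. A function of $(x,r)$ alone is called axisymmetric. Balls in $\R^n$ are denoted by $\B_t(X)$, and $\B_t=\B_t(0)$.

Let $f_0\in C^\infty([0,\infty))$ and $B=\{y\in\R^{n-1}:|y|<R\}$. Suppose that $U=U(r)$ satisfies
\[
\Delta_yU+f_0(U)=0\ \text{ in }B,\qquad U(R)=0,\qquad U'<0\ \text{ on }(0,R].
\]
Set $c=-U'(R)$ and $b=U''(R)/c$. On radial functions in $H^1(B)$, consider
\[
Q(v)=\int_B\big(|\nabla v|^2-f_0'(U)v^2\big)+b\int_{\partial B}v^2 .
\]
Its eigenvalues $\lambda_1<\lambda_2<\cdots$ are the radial eigenvalues of $-\Delta_y-f_0'(U)$ with the boundary condition $\mathcal Bv:=v_r+bv=0$.

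\begin{definition}
The pair $(f_0,U)$ is \emph{admissible} if $\lambda_2>0$.
\end{definition}

\begin{lemma}\label{lem:spec}
One always has $\lambda_1<0$. The pair $(f_0,U)$ is admissible if $n=2$, or if $Q(v)>0$ for all nonzero radial $v\in H^1_0(B)$.
\end{lemma}
\begin{proof}
The first claim is in \cite[Lemma 2.2]{RSW}, and we recall the argument. We have $\Delta_yU'+f_0'(U)U'=(n-2)r^{-2}U'$ and $\mathcal BU'=0$. If $n\ge3$, this gives $Q(U')=-(n-2)\int_Br^{-2}U'^2<0$. If $n=2$, the odd function $\partial_yU$ is a Robin eigenfunction on $(-R,R)$ with eigenvalue $0$ and exactly one zero. It is therefore the second eigenfunction. The first and the third are even, so $\lambda_1<0<\lambda_2$. The last claim follows from the min--max principle, since $H_0^1$ has codimension one among radial $H^1$ functions.
\end{proof}

Let $\psi>0$ be the first eigenfunction, normalized in $L^2(B)$, and put
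\[
\omega=\sqrt{-\lambda_1},\qquad T=2\pi/\omega,\qquad\gamma=\psi(0).
\]
Both theorems rest on the following result.

\begin{proposition}[Chains of spikes]\label{prop}
Let $(f_0,U)$ be admissible, let $A>U(0)$, and set $f_\Lambda(t)=f_0(t)+\Lambda(t-A)_+^p$. There are $L>4T$ and $K,\Lambda_0>0$ with the following property. For each $\Lambda\ge\Lambda_0$ there are $\delta>0$ and $\ep\in(0,T/100)$ such that, whenever
\[
\|f-f_\Lambda\|_{C^1([0,K])}\le\delta\quad\text{and}\quad s\in\{0,1\}^{\Z},
\]
problem \eqref{P} with $c=-U'(R)$ has a solution $u\le K$ in a domain \eqref{tube}. There are points $X_j=(x_j,0)$, $j\in\Z$, for which
\begin{equation}\label{code}
\begin{gathered}
|x_{j+1}-x_j-L-s_jT|\le T/10,\\
\inf_ju(X_j)>A,\qquad u\le A\ \text{ outside }\bigcup_j\B_{2\ep}(X_j).
\end{gathered}
\end{equation}
Moreover, $\|h-R\|_{C^{2,1/2}(\R)}\to0$ as $\Lambda\to\infty$, uniformly in $f$ and $s$.
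\end{proposition}

We say that a solution satisfying \eqref{code} \emph{carries} $s$. Proposition \ref{prop} is proved in Section \ref{sec3}. We first show that the sequence can be read from the domain alone.

\begin{lemma}\label{lem:code}
Let $(\Omega,u)$ and $(\Omega',u')$ be bounded solutions of \eqref{P}, of class $C^2$ up to the boundary, with the same $f$ and $c$, in domains of the form \eqref{tube}. Suppose that they carry $s$ and $s'$, and that $\Omega'=\Omega+(t,0)$. Then there is $i\in\Z$ such that $s'_{j+i}=s_j$ and $|x_j+t-x'_{j+i}|\le2\ep$ for all $j$.
\end{lemma}
\begin{proof}
The function $v=u'-u(\cdot-(t,0))$ has zero Cauchy data on $\partial\Omega'$. Its extension by zero lies in $W^{2,\infty}_{loc}(\R^n)$ and satisfies $|\Delta v|\le C|v|$. Hence $v\equiv0$ by unique continuation \cite{Ar}. By \eqref{code}, each $x_j+t$ is within $2\ep$ of exactly one $x'_{j'}$, and conversely. The map $j\mapsto j'$ is an increasing bijection of $\Z$, so $j'=j+i$. Comparing consecutive gaps gives $|s_j-s'_{j+i}|T\le T/5+4\ep<T$.
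\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1. The solutions of Proposition \ref{prop} satisfy (1)--(3).}
A congruence between two domains \eqref{tube} with bounded profiles preserves the axis. By rotational symmetry, we may take it to be $(x,y)\mapsto(\pm x+t,y)$. The reflection of a solution carrying $s$ carries the reversal of $s$. Hence Lemma \ref{lem:code} gives (1). If $h_s$ is periodic, apply the lemma with $u'=u$ and a period $t>2\ep$. Then $i\ne0$, so $s$ is periodic. This proves (2).

Let $s$ be Sturmian, and let $h_\infty$ be a locally uniform limit of translates of $h_s$. By elliptic estimates, a subsequence of the translated solutions converges locally in $C^2$ to a solution in $\{|y|<h_\infty(x)\}$. After relabelling the points $x_j$ and passing to a further subsequence, \eqref{code} passes to the limit. The limit solution thus carries a limit $s^\infty$ of shifts of $s$. The number of ones in any block of length $N$ of $s$, and hence of $s^\infty$, differs from $N\varpi$ by at most $1$. Since $\varpi$ is irrational, $s^\infty$ is not periodic, and neither is $h_\infty$ by the proof of (2). The frequency $\varpi$ is invariant under shifts and reversal. This proves (3).

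\textbf{Step 2. Density.}
The union of all the sets $\{f:\|f-f_\Lambda\|_{C^1([0,K])}<\delta\}$ furnished by Proposition \ref{prop} is open. To see that it is dense, fix $f$ and $K_0>0$. Choose a smooth $f_0$ which is as close to $f$ as we wish in $C^1([0,K_0])$ and equals $1$ on $[K_0+1,\infty)$. For large $t$, let
\[
U(r)=K_0+1+\frac{t^2-r^2}{2(n-1)}\qquad\text{for }r\le t,
\]
and continue $U$ as a solution of $(r^{n-2}U')'=-r^{n-2}f_0(U)$. As long as $U\ge0$ and $t\le r\le t+1$, we have $U'=-t/(n-1)+O(1)$. Thus $U$ decreases to zero at some $R=t+O(1/t)$. The potential $f_0'(U)$ is bounded independently of $t$ and vanishes for $r\le t$. For radial $v\in H_0^1(B)$, it follows that
\[
\int_Bf_0'(U)v^2\le C(R-t)^2\int_B|\nabla v|^2 .
\]
By Lemma \ref{lem:spec}, $(f_0,U)$ is admissible for large $t$. Since $A>U(0)>K_0$, we have $f_\Lambda=f_0$ on $[0,K_0]$. Density follows.

\textbf{Step 3. Prescribing $c$ when $n=2$.}
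With $f_0$ as in Step 2, set $G(z)=z^{-1}(c^2/2-\int_0^zf_0)$. Then $G(0+)=\infty$ and $G(\infty)=-1$. By Sard's theorem, $G$ has regular values $t$ arbitrarily close to $0$. Let $z_t$ be the first point where $G=t$. Then $f_0(z_t)+t=-z_tG'(z_t)>0$, and $\int_0^z(f_0+t)<c^2/2$ for $z<z_t$. The solution of $U''+f_0(U)+t=0$ with $U(0)=z_t$ and $U'(0)=0$ therefore decreases to zero and reaches it with slope $-c$. The pair $(f_0+t,U)$ is admissible by Lemma \ref{lem:spec}. We conclude as in Step 2, taking $A>\max\{z_t,K_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $f_0\equiv2$ and $U=(R^2-r^2)/(n-1)$, with $R$ so small that $U(0)<A$. This pair is admissible by Lemma \ref{lem:spec}. Proposition \ref{prop} and Step 1 above give the first statement.

Now fix a large $\Lambda$. The Bernstein polynomials of $f_\Lambda$ on $[0,K+1]$ converge in $C^1$, and they are positive, nondecreasing and convex on this interval. To one of them add a small positive multiple of $t+t^2$, and then the term $(t/(K+\frac12))^N$ with $N$ large. The last term is small in $C^1([0,K])$, while on $[K+1,\infty)$ it dominates the other terms together with two derivatives. The resulting polynomial satisfies $f,f',f''>0$ on $[0,\infty)$, and Proposition \ref{prop} applies to it. A $C^2$ free boundary for \eqref{P} with $c>0$ and analytic $f$ is analytic by \cite{KN}.
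\end{proof}

\subsection{Formulation on the straight cylinder}
From now on $(f_0,U)$ is admissible. Let $\Sigma=\R\times B$ and $\mathcal L=\Delta+f_0'(U)$. For a function $w$ on $\Sigma$, write
\[
\langle w\rangle(x)=\int_Bw(x,y)\psi(y)\,dy .
\]
Fix a smooth cutoff $0\le\chi(r)\le1$ with $\chi=0$ for $r\le R/2$ and $\chi=1$ for $r\ge3R/4$. If $w$ is axisymmetric and small in $C^1(\{r\ge R/2\})$, define
\begin{equation}\label{change}
\eta=-\frac{\chi w}{U'},\qquad\mathcal T(x,y)=\Big(x,\,y+\eta\frac yr\Big),\qquad u\circ\mathcal T=U+(1-\chi)w .
\end{equation}
The map $\mathcal T$ is the identity for $r\le R/2$. It is a diffeomorphism from $\Sigma$ onto the domain \eqref{tube} with $h=R+w(\cdot,R)/c$, and $u=0$ on the boundary of that domain. To first order, $u=U+w$. Consequently,
\[
(\Delta u+f_0(u))\circ\mathcal T=\mathcal Lw+N(w),
\]
where $N(w)=f_0(U+w)-f_0(U)-f_0'(U)w$ for $r\le R/2$. For $r\ge R/2$, $N(w)$ is a smooth function of $(r,w,\nabla w,D^2w)$ that vanishes to second order at $w=0$.

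On $\partial\Sigma$ we have $\eta_x=w_x/c$, $\eta_r=\mathcal Bw/c$ and $|\nabla u|\circ\mathcal T=c\sqrt{1+\eta_x^2}/(1+\eta_r)$. Hence the Neumann condition in \eqref{P} is equivalent to
\begin{equation}\label{bc}
\mathcal Bw=\sqrt{c^2+w_x^2}-c\quad\text{on }\partial\Sigma .
\end{equation}

With $F(t)=\int_0^tf$, the \emph{flux} of $u$ is
\[
S(x)=\int_{|y|<h(x)}\Big(\frac{u_x^2}2-\frac{|\nabla_yu|^2}2+F(u)-\frac{c^2}2\Big)dy .
\]
Let $S^0$ be the same expression with $f_0$ in place of $f$, and let $S_*$ be the value of $S^0$ for $w=0$. We also write $|w|_x=\sup_B(|w|+|\nabla w|)(x,\cdot)$.

\begin{lemma}\label{lem:flux}
\begin{itemize}
\item[(1)] If $u\in C^2(\overline\Omega)$ satisfies both boundary conditions in \eqref{P}, then $S'(x)=\int_{|y|<h(x)}(\Delta u+f(u))u_x\,dy$.
\item[(2)] If $u$ is given by \eqref{change}, $a=\langle w\rangle$ and $|w|_x$ is small, then
\[
S^0(x)=S_*+\tfrac12(a'^2+\omega^2a^2)+O\big(|w-a\psi|_x^2+|w|_x^3\big).
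\]
\end{itemize}
\end{lemma}
\begin{proof}
Differentiate $S$ and integrate by parts in $y$. Since $u_x=-h'u_r$ on the boundary, the boundary terms add up to $\frac12h'\int_{|y|=h}(|\nabla u|^2-c^2)=0$. This proves (1).

For (2), write $S^0=\frac12\int u_x^2-J(v)$ with $v=w(x,\cdot)$. After pulling back by $\mathcal T$, we see that $J$ is a smooth functional of radial $v$ near $0$ in $C^1(\overline B)$. For $v\in C^2$, its variation in a direction $\dot v$ is
\[
DJ(v)\dot v=-\int(\Delta_yu+f_0(u))\,\dot u+\frac12\int_{|y|=h}(c^2-u_r^2)\,\dot h .
\]
Thus $DJ(0)=0$. At $v=0$ we have $\dot u=\dot v$ and $\dot h=\dot v(R)/c$, and the linearization of $\frac12(c^2-u_r^2)$ is $c\,\mathcal Bv$. Hence $D^2J(0)[v,v]=Q(v)$. Also $u_x\circ\mathcal T=w_x+O(|w|_x^2)$. Therefore
\[
S^0=S_*+\frac12\int_Bw_x^2-\frac12Q(v)+O(|w|_x^3).
\]
The decomposition $w=a\psi+(w-a\psi)$ is orthogonal both in $L^2(B)$ and for $Q$, and $Q(\psi)=-\omega^2$. This gives (2).
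\end{proof}

\section{Construction of the chains by a fixed point argument}\label{sec3}
In this section we prove Proposition \ref{prop}. We describe a single spike, assemble a function $w$ from infinitely many local unknowns, and solve for these unknowns modulo one multiplier per spike. Finally we show that the multipliers vanish.

\subsection{The spike and the linear problem}
Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^n$, regarded also as a function of the radius. For $n=2$ we take $\Gamma(t)=-\frac1{2\pi}\log t$. Since $p$ is subcritical, $-\Delta\Phi=\Phi^p$ has a positive, radially decreasing solution in $\B_1$ that vanishes on $\partial\B_1$. Put $M=\int_{\B_1}\Phi^p$, and extend $\Phi$ by $M(\Gamma(\xi)-\Gamma(1))$ for $|\xi|\ge1$. Then
\[
-\Delta\Phi=\Phi_+^p,\qquad\Phi=\mathcal K\Phi_+^p,\qquad\text{where}\quad\mathcal K\tau(\xi)=\int\big(\Gamma(\xi-\xi')-\Gamma(1)\big)\tau(\xi')\,d\xi' .
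\]
For $0<\ep\le1/2$, define
\begin{equation}\label{param}
\begin{gathered}
H=A-U(0),\qquad m=\frac H{\Gamma(\ep)},\qquad\theta=\ep^{n-2}\Gamma(\ep),\\
\kappa=\frac{m\,\ep^{2-n}}M=\frac H{M\theta},\qquad\Lambda=\kappa^{1-p}\ep^{-2},\qquad\delta=m^3 .
\end{gathered}
\end{equation}
As $\ep\to0$, we have $m\to0$, $\Lambda\to\infty$ and $1/\theta\to\varsigma$, where $\varsigma=1/\Gamma(1)$ if $n\ge3$ and $\varsigma=0$ if $n=2$. Every large $\Lambda$ arises from some small $\ep$, so it suffices to work with $\ep$.

Let $\bar\kappa=\sup_\ep\kappa<\infty$ and $K=A+\bar\kappa(\Phi(0)+1)$. Without changing $f_0$ on $[0,K]$, we assume that $f_0\in C_c^\infty(\R)$. Let $g=f-f_\Lambda$ on $[0,K]$, extended to $\R$ by constants. We replace $f$ by $f_\Lambda+g$. This is harmless, because the solution will take values in $[0,K]$.

Fix $Z(\xi)=\xi_1Z_0(|\xi|)$, where $Z_0\in C_c^\infty((0,1))$ is nonnegative and not identically zero. Then $\int Z=0$ and $\int Z\partial_1\Phi<0$. Put $V=p\Phi_+^{p-1}$. Let $\mathcal X$ be the space of triples $(\phi,\beta,\mu)$, where $\phi\in C^{0,1}(\overline\B_2)$ is axisymmetric and $\beta,\mu\in\R$, with the sum norm.

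\begin{lemma}\label{lem:core}
The following operator is an isomorphism of $\mathcal X$:
\[
\mathcal D(\phi,\beta,\mu)=\Big(\phi-\mathcal K(V\phi+\mu Z)-\beta,\ \int V\phi-\varsigma\beta,\ \int Z\phi\Big).
\]
\end{lemma}

Next, set $d_0=\min\{R/16,1/4\}$ and $\rho(X)=\ep+\min\{|X|,1\}$. For a function $E$ on $\Sigma$, let
\[
\|E\|_*=\|\rho^{\,n-3/2}E\|_{L^\infty(\Sigma)}+\|E\|_{C^{1/2}(\Sigma\cap\{r\ge R/4\})}.
\]

\begin{lemma}\label{lem:lin}
Let $\ell\ge1$ and $\ep\le d_0/4$. Let $\tau\in C_c(\B_2)$, $E$ and $k=k(x)$ be axisymmetric, with $E$ and $k$ supported in $\{|x|\le\ell\}$. Put
\[
\sigma=\kappa\ep^{-2}\tau(\cdot/\ep),\qquad\mathfrak m=m\|\tau\|_\infty+\|E\|_*+\|k\|_{C^{1,1/2}} .
\]
If $\mathfrak m<\infty$, then the problem
\[
-\mathcal Lv+(1+\omega^2)\langle v\rangle\psi=\sigma+E\ \text{ in }\Sigma,\qquad\mathcal Bv=k\ \text{ on }\partial\Sigma
\]
has a unique axisymmetric solution $v=v[\tau,E,k]\in H^1(\Sigma)$. There are $\lambda_*>0$, independent of $\ell$ and $\ep$, and $C_\ell$, independent of $\ep$, such that the following statements hold.
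\begin{itemize}
\item[(1)] For $t\in\R$ and $\Sigma_t=\Sigma\cap\{|x-t|\le1\}$,
\[
\|v\|_{C^{2,1/2}(\Sigma_t\cap\{r\ge R/2\})}+\|v\|_{C^1(\Sigma_t\setminus\B_{d_0})}+\|\langle v\rangle\|_{C^{1/2}([t-1,t+1])}\le C_\ell\,\mathfrak m\,e^{-\lambda_*|t|}.
\]
\item[(2)] In $\B_{d_0}$, one has $|\Gamma*\sigma|\le C_\ell\mathfrak m\rho^{7/4-n}$ and
\[
|v-\Gamma*\sigma|\le C_\ell\mathfrak m(1+\rho^{5/2-n}),\qquad|\nabla(v-\Gamma*\sigma)|\le C_\ell\mathfrak m\rho^{3/2-n}.
\]
\item[(3)] $-\langle v\rangle''+\langle v\rangle=\langle\sigma+E\rangle+|\partial B|\psi(R)k$.
\end{itemize}
\end{lemma}

These two lemmas are proved in the appendices. Only the term $\langle v\rangle\psi$ distinguishes the operator in Lemma \ref{lem:lin} from the linearization of \eqref{P}. Its effect will be cancelled by solving an ordinary differential equation.

\subsection{The unknowns}
We choose, in this order, a small $\delta_1$, a large $L$, a small $\delta_2$ and a small $\ep$. We always require
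\[
L\ge4T+20,\qquad e^{i\omega L}=-i .
\]
Constants $C$ depend only on $n,p,f_0,U,A$, while $C_L$ may also depend on $L$. The symbol $o(1)$ denotes a quantity that tends to zero as $\ep\to0$, uniformly in $f$, $s$, $j$ and the unknowns below.

Let $z_*=(1+i)/2$. It lies on both circles $|z|^2=\frac12$ and $|z-1|^2=\frac12$, which meet there transversally, and
\begin{equation}\label{zstar}
e^{i\omega(L+s_jT)}(z_*-1)=z_* .
\end{equation}
Let $\mathcal C$ be the set of sequences $(\phi_j,\beta_j,\mu_j,z_j,\ell_j,E_j,k_j)_{j\in\Z}$ such that
\begin{gather*}
\|(\phi_j,\beta_j,\mu_j)\|_{\mathcal X}\le\delta_1,\qquad|z_j-z_*|\le\tfrac1{10},\qquad|\ell_j-L-s_jT|\le\tfrac T{10},\\
\|E_j\|_*+\|k_j\|_{C^{1,1/2}}\le\delta_2m .
\end{gather*}
Here $z_j\in\mathbb C$, $\ell_j\in\R$, and $E_j,k_j$ are axisymmetric and supported in $\{|x|\le L\}$. We use uniform convergence for $\phi_j$ and $k_j$, weak-$*$ convergence in $L^\infty$ for $E_j$, and the product topology over $j$. For fixed $\ep$, the set $\mathcal C$ is convex, compact and metrizable.

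We now associate a function $w$ with each element of $\mathcal C$. Put $x_0=0$, $x_{j+1}=x_j+\ell_j$ and $X_j=(x_j,0)$. Define
\[
W_j=\Phi+\phi_j,\qquad\tau_j=(W_j)_+^p+\mu_jZ,\qquad\sigma_j=\kappa\ep^{-2}\tau_j\Big(\frac{\cdot-X_j}\ep\Big).
\]
For small $\delta_1$, $\tau_j$ is supported in $\B_{3/2}$ and $\|\tau_j-\Phi_+^p\|_\infty\le C\delta_1$. Let
\begin{gather*}
v=\sum_jv[\tau_j,E_j,k_j](\cdot-X_j),\qquad E=\sum_jE_j(\cdot-X_j),\qquad k=\sum_jk_j(\cdot-x_j),\\
\mathfrak f=\Big\langle\sum_j\sigma_j+E\Big\rangle+|\partial B|\psi(R)k .
\end{gather*}
For each $j$, let $a_j$ be the solution of $a_j''+\omega^2a_j=-\mathfrak f$ on $\R$ whose complex amplitude
\[
\mathfrak z_j(x)=\frac{e^{-i\omega(x-x_j)}}{m\gamma}\,(a_j'+i\omega a_j)(x)
\]
satisfies $\mathfrak z_j(x_j-1)=z_j$. Thus
\begin{equation}\label{zode}
\mathfrak z_j'=-\frac{e^{-i\omega(x-x_j)}}{m\gamma}\,\mathfrak f .
\end{equation}
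By Lemma \ref{lem:lin}(3), the function $d_j=a_j-\langle v\rangle$ solves
\begin{equation}\label{dode}
d_j''+\omega^2d_j=-(1+\omega^2)\langle v\rangle .
\end{equation}
Let $t_j=(x_j+x_{j+1})/2$. Fix a smooth nondecreasing function $\chi_*$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The functions $\chi_j(x)=\chi_*(x-t_{j-1})-\chi_*(x-t_j)$ form a partition of unity, and $\chi_j$ is supported in $\{|x-x_j|\le L\}$. Set
\[
w=v+\sum_j\chi_jd_j\,\psi .
\]

The Cauchy data of $d_j$ at $x_j-1$ are bounded by $C_Lm$. By \eqref{dode} and Lemma \ref{lem:lin}(1), $\|\chi_jd_j\|_{C^{2,1/2}}\le C_Lm$. Summing the estimates in Lemma \ref{lem:lin}, we obtain
\begin{equation}\label{wout}
\|w\|_{C^{2,1/2}(\Sigma\cap\{r\ge R/2\})}+\|w\|_{C^1(\Sigma\setminus\bigcup_j\B_{d_0}(X_j))}\le C_Lm .
\end{equation}
In $\B_{d_0}(X_j)$, with $\rho_j=\rho(\cdot-X_j)$, we have $w=\Gamma*\sigma_j+\Theta_j$, where
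\begin{equation}\label{win}
|\Theta_j|\le C_Lm(1+\rho_j^{5/2-n}),\qquad|\nabla\Theta_j|\le C_Lm\rho_j^{3/2-n}.
\end{equation}
In particular, $|w|\le C_Lm\rho_j^{7/4-n}$ on the support of $\chi_j$. For small $\ep$, formula \eqref{change} defines a domain $\Omega$ and a function $u$.

\subsection{The fixed point map}
\begin{lemma}\label{lem:fix}
The constants can be chosen so that, for every small $\ep$, some element of $\mathcal C$ has the following properties.
\begin{itemize}
\item[(1)] The function $u$ satisfies both boundary conditions in \eqref{P}, and
\[
-\Delta u-f_0(u)-g(u)=\sum_j\sigma_j\quad\text{in }\Omega .
\]
\item[(2)] For all $j$ and $|\xi|\le2$, one has $u(X_j+\ep\xi)=A+\kappa W_j(\xi)$. Moreover,
\begin{equation}\label{beta}
\kappa\beta_j=\kappa\theta\int\tau_j-H+\Theta_j(X_j).
\end{equation}
\item[(3)] For all $j$, $S(t_j-2)=S_*+m^2\gamma^2/4$.
\end{itemize}
\end{lemma}
\begin{proof}
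We define a self-map of $\mathcal C$, marking the components of the image with tildes. The proof has five steps.

\textbf{Step 1. The nonlinear terms.} Define
\begin{align*}
\widetilde E_j(\cdot-X_j)&=\chi_j\big[N(w)+g(U+(1-\chi)w)\big],\\
\widetilde k_j(\cdot-x_j)&=\chi_j\big[\sqrt{c^2+w_x^2}-c\big]_{r=R}.
\end{align*}
For $r\le R/2$ we have $|N(w)|\le C|w|\min\{1,|w|\}$. In that part of the support of $\chi_j$, it follows that
\[
\rho_j^{\,n-3/2}|N(w)|\le C_Lm\,\rho_j^{1/4}\min\{1,m\rho_j^{7/4-n}\}\le C_Lm^{1+1/(4n)} .
\]
The last inequality is checked separately for $\rho_j\le m^{1/n}$ and $\rho_j\ge m^{1/n}$. By \eqref{wout}, the $C^{1/2}$ norm of $N(w)$ on $\{r\ge R/4\}$ and the $C^{1,1/2}$ norm of $\widetilde k_j$ are at most $C_Lm^2$. The term containing $g$ contributes at most $C_Lm^3$. Therefore
\begin{equation}\label{Esmall}
\|\widetilde E_j\|_*+\|\widetilde k_j\|_{C^{1,1/2}}=o(1)\,m .
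\end{equation}

\textbf{Step 2. The spikes.} By scaling and \eqref{param},
\begin{equation}\label{scale}
\Gamma*\sigma_j(X_j+\ep\xi)=\kappa\,\mathcal K\tau_j(\xi)+\kappa\theta\int\tau_j,\qquad\kappa\theta M=H .
\end{equation}
For $|\xi|\le2$, put
\[
\mathfrak g_j(\xi)=\frac{(U+\Theta_j)(X_j+\ep\xi)-(U+\Theta_j)(X_j)}\kappa,\qquad\mathfrak h_j=\frac{\Theta_j(X_j)}{\kappa\theta}.
\]
It follows from \eqref{win} that
\[
\|\mathfrak g_j\|_{C^{0,1}}\le C_L(\ep^2/\kappa+\ep^{1/2})=o(1),\qquad|\mathfrak h_j|\le C_Lm(1+\ep^{5/2-n})=o(1).
\]
By \eqref{scale}, statement (2) follows from the two equations
\begin{equation}\label{coreeq}
W_j=\mathcal K\tau_j+\beta_j+\mathfrak g_j,\qquad\frac{\beta_j}\theta=\int\tau_j-M+\mathfrak h_j .
\end{equation}
Let $\mathcal R_j=(\Phi+\phi_j)_+^p-\Phi_+^p-V\phi_j$, so that $\|\mathcal R_j\|_\infty\le C\delta_1^{\min\{p,2\}}$. Using Lemma \ref{lem:core}, define
\[
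(\widetilde\phi_j,\widetilde\beta_j,\widetilde\mu_j)=\mathcal D^{-1}\Big(\mathcal K\mathcal R_j+\mathfrak g_j,\ \big(\tfrac1\theta-\varsigma\big)\beta_j-\int\mathcal R_j-\mathfrak h_j,\ 0\Big).
\]
A fixed point of this formula satisfies \eqref{coreeq}. Moreover,
\begin{equation}\label{coresmall}
\|(\widetilde\phi_j,\widetilde\beta_j,\widetilde\mu_j)\|_{\mathcal X}\le C\delta_1^{\min\{p,2\}}+o(1).
\end{equation}

\textbf{Step 3. The amplitudes and the gaps.} Define $\mathfrak a_j\in\mathbb C$ and $\mathfrak e_j\in\R$ by
\begin{equation}\label{errs}
\begin{aligned}
\mathfrak z_j(x_{j+1}-1)&=z_j-1+\mathfrak a_j,\\
\frac{2(S(t_j-2)-S_*)}{m^2\gamma^2}&=|z_j-1+\mathfrak a_j|^2+\mathfrak e_j .
\end{aligned}
\end{equation}
The source $\sigma_j$ is supported in $\B_{2\ep}(X_j)$, and
\[
\int_\Sigma e^{-i\omega(x-x_j)}\sigma_j\psi=m\gamma\big(1+O(\delta_1)+o(1)\big).
\]
The terms $E$ and $k$ contribute at most $C_L\delta_2m$ to $\int|\mathfrak f|$ over $(x_j-1,x_{j+1}-1)$. Integrating \eqref{zode}, we get
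\begin{equation}\label{asmall}
|\mathfrak a_j|\le C\delta_1+C_L\delta_2+o(1),\qquad|\mathfrak z_j(t_j-2)-\mathfrak z_j(x_{j+1}-1)|\le C_L\delta_2 .
\end{equation}

Near the section $x=t_j-2$ we have $\chi_j=1$. There $\langle w\rangle=a_j$ and $w-a_j\psi=v-\langle v\rangle\psi$. Apply Lemma \ref{lem:lin}(1) to each $v[\tau_i,0,0]$ with $\ell=1$ and to each $v[0,E_i,k_i]$ with $\ell=L$. This gives
\[
|w-a_j\psi|_{t_j-2}\le\big(Ce^{-\lambda_*L/2}+C_L\delta_2\big)m .
\]
On this section $u<A$, so $|S-S^0|\le Cm^3$. Since $a_j'^2+\omega^2a_j^2=m^2\gamma^2|\mathfrak z_j|^2$, Lemma \ref{lem:flux}(2) and \eqref{asmall} yield
\begin{equation}\label{esmall}
|\mathfrak e_j|\le Ce^{-\lambda_*L}+C_L\delta_2+o(1).
\end{equation}

When these errors are small, transversality gives a unique $\widetilde z_j$ near $z_*$ such that
\[
|\widetilde z_j|^2=\tfrac12-\mathfrak e_{j-1},\qquad|\widetilde z_j-1+\mathfrak a_j|^2=\tfrac12-\mathfrak e_j .
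\]
The numbers $\widetilde z_j-1+\mathfrak a_j$ and $\widetilde z_{j+1}$ have the same modulus. By \eqref{zstar}, there is a unique $\widetilde\ell_j$ near $L+s_jT$ with
\[
e^{i\omega\widetilde\ell_j}(\widetilde z_j-1+\mathfrak a_j)=\widetilde z_{j+1}.
\]
Both $\widetilde z_j$ and $\widetilde\ell_j$ depend continuously on finitely many of the errors, and
\begin{equation}\label{zsmall}
|\widetilde z_j-z_*|+|\widetilde\ell_j-L-s_jT|\le C\sup_i(|\mathfrak a_i|+|\mathfrak e_i|).
\end{equation}

\textbf{Step 4. Existence of a fixed point.} Choose $\delta_1$ so small that $C\delta_1^{\min\{p,2\}}\le\delta_1/2$ in \eqref{coresmall}, and that the term $C\delta_1$ in \eqref{asmall} is small. Next choose $L$ to make $Ce^{-\lambda_*L}$ small, and then $\delta_2$ to make $C_L\delta_2$ small. For small $\ep$, estimates \eqref{Esmall}, \eqref{coresmall} and \eqref{asmall}--\eqref{zsmall} show that the map sends $\mathcal C$ into itself.

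To check continuity, fix $\ep$ and take a convergent sequence in $\mathcal C$. Each $x_j$ converges, and the sources are uniformly bounded in $L^\infty$. By Lemma \ref{lem:lin} and local $W^{2,q}$ estimates, the functions $v[\tau_j,E_j,k_j]$ are precompact in $C^1_{loc}(\overline\Sigma)$ and in $C^2_{loc}(\overline\Sigma\cap\{r\ge R/2\})$. By uniqueness, they converge to the solution with the limiting data. Their exponential decay allows us to pass to the limit in the sum defining $v$. Equations \eqref{zode} and \eqref{dode} then give the convergence of $\mathfrak z_j$ in $C^0_{loc}$ and of $d_j$ in $C^2_{loc}$. Thus $w$ converges in the same topologies as $v$, and every component of the image converges. The Schauder--Tychonoff theorem provides a fixed point.

\textbf{Step 5. Properties of the fixed point.} Statement (2) follows from \eqref{coreeq}, and (3) follows from \eqref{errs} and $|z_j-1+\mathfrak a_j|^2=\frac12-\mathfrak e_j$. The identity
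\[
e^{i\omega\ell_j}\mathfrak z_j(x_{j+1}-1)=z_{j+1}
\]
says that $a_j$ and $a_{j+1}$ have the same Cauchy data at $x_{j+1}-1$. Hence all the $d_j$ equal one function $d$, and $w=v+d\psi$. By \eqref{dode}, we have $-\mathcal L(d\psi)=(1+\omega^2)\langle v\rangle\psi$. Therefore
\[
-\mathcal Lw=\sum_j\sigma_j+E,\qquad\mathcal Bw=k .
\]
By Step 1, $E=N(w)+g(u\circ\mathcal T)$ and $w$ satisfies \eqref{bc}. Since $\mathcal T$ is the identity on the supports of the $\sigma_j$, statement (1) follows.
\end{proof}

\subsection{Vanishing of the multipliers}
\begin{proof}[Proof of Proposition \ref{prop}]
Let $u$ be given by Lemma \ref{lem:fix}. The further smallness conditions on $\delta_1$ below do not involve $L$, so they may be imposed at the outset.

\textbf{Step 1. The range of $u$.} For $|\xi|\ge1$ and $\ep|\xi|\le1$, \eqref{param} gives
\begin{equation}\label{prof}
\kappa\Phi(\xi)=m\Gamma(\ep\xi)-H\ge-H .
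\end{equation}
In $\B_{2\ep}(X_j)$ we have $u=A+\kappa W_j$. Hence $U(0)-\bar\kappa\delta_1\le u\le K$ there, and $u(X_j)\ge A+\kappa(\Phi(0)-\delta_1)$. For small $\delta_1$, it follows that $u>0$ in these balls and $\inf_ju(X_j)>A$.

Now let $2\le|\xi|\le d_0/\ep$. By \eqref{beta} and \eqref{scale},
\[
w(X_j+\ep\xi)-H=\kappa\big(\mathcal K\tau_j(\xi)+\beta_j\big)+\Theta_j(X_j+\ep\xi)-\Theta_j(X_j).
\]
Since $|\Gamma(\xi-\xi')-\Gamma(1)|\le C|\Phi(\xi)|$ for $|\xi'|\le3/2$, we have
\[
|\mathcal K\tau_j(\xi)+\beta_j-\Phi(\xi)|\le C\delta_1|\Phi(\xi)| .
\]
By \eqref{win}, the difference of the values of $\Theta_j$ is at most $C_L\kappa\ep^{1/2}$ if $n\ge3$, and at most $C_L\kappa(\ep|\xi|)^{1/2}$ if $n=2$. In both cases it is $o(1)\kappa|\Phi(\xi)|$, uniformly in $\xi$. For $n=2$, this follows from $|\Phi(\xi)|=\frac M{2\pi}\log|\xi|$ by treating $|\xi|\le\ep^{-1/2}$ and $|\xi|\ge\ep^{-1/2}$ separately. Thus
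\[
w(X_j+\ep\xi)-H=\kappa\Phi(\xi)\big(1+O(\delta_1)+o(1)\big).
\]
As $\Phi(\xi)<0$, this and \eqref{prof} give $-(C\delta_1+o(1))H\le w<H$. In this region $U(R/16)\le U\le U(0)$, so $0<u<A$ for small $\delta_1$.

Outside the balls $\B_{d_0}(X_j)$, we have $0<u<A$ by \eqref{change} and \eqref{wout}. Therefore $0<u\le K$ in $\Omega$, and \eqref{code} holds.

\textbf{Step 2. The multipliers are zero.} In $\B_{2\ep}(X_j)$, \eqref{param} gives $\Lambda(u-A)_+^p=\kappa\ep^{-2}(W_j)_+^p$. By Step 1, $(u-A)_+=0$ outside these balls. Lemma \ref{lem:fix}(1) now reads
\[
\Delta u+f(u)=-\kappa\ep^{-2}\sum_j\mu_jZ\Big(\frac{\cdot-X_j}\ep\Big).
\]
By interior regularity and \eqref{wout}, $u\in C^{2,1/2}(\overline\Omega)$. Integrate the identity in Lemma \ref{lem:flux}(1) from $t_{j-1}-2$ to $t_j-2$. The two fluxes are equal by Lemma \ref{lem:fix}(3), so
\[
0=\kappa^2\ep^{n-3}\mu_j\int Z\,\partial_1W_j .
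\]
The integral equals $\int Z\partial_1\Phi+O(\delta_1)$, which is nonzero for small $\delta_1$. Hence $\mu_j=0$ for every $j$, and $u$ solves \eqref{P}.

Finally, $\|h-R\|_{C^{2,1/2}}\le C_Lm\to0$ by \eqref{wout}. This completes the proof.
\end{proof}

\appendix
\section{Nondegeneracy of the spike}\label{appA}
The argument below is standard; compare \cite{FW,DY}. We include it because the normalization in $\mathcal D$ depends on the dimension.

\begin{proof}[Proof of Lemma \ref{lem:core}]
The operator $\mathcal D$ is a compact perturbation of the identity, so it suffices to prove injectivity. Let $\mathcal D(\phi,\beta,\mu)=0$, and extend $\phi$ to $\R^n$ by $\phi=\mathcal K(V\phi+\mu Z)+\beta$. Then
\[
-\Delta\phi=V\phi+\mu Z .
\]
If $n\ge3$, the relation $\beta=\Gamma(1)\int V\phi$ shows that $\phi\to0$ at infinity. If $n=2$, the relation $\int V\phi=0$ shows that $\phi$ is bounded. In both cases $\nabla\phi=O(|\xi|^{1-n})$. The function $\partial_1\Phi$ solves $-\Delta\partial_1\Phi=V\partial_1\Phi$ and is $O(|\xi|^{1-n})$, with gradient $O(|\xi|^{-n})$. Green's identity gives $\mu\int Z\partial_1\Phi=0$, so $\mu=0$.

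Expand $\phi$ in spherical harmonics and write $t=|\xi|$. A coefficient $\phi^{(l)}$ of degree $l$ is regular at $t=0$ and solves
\[
-(t^{n-1}\phi^{(l)\prime})'+l(l+n-2)t^{n-3}\phi^{(l)}=t^{n-1}V\phi^{(l)} .
\]
For $l=0$, the regular solutions are the multiples of $t\Phi'+\frac2{p-1}\Phi$. This function has a nonzero limit at infinity if $n\ge3$, and it is unbounded if $n=2$. Hence $\phi^{(0)}=0$. For $l=1$, the regular solutions are the multiples of $Y=-\Phi'$, which is positive for $t>0$.

Let $l\ge2$. By boundedness, $\phi^{(l)}$ is a multiple of $t^{2-n-l}$ for $t>1$. Suppose that it is positive on a maximal interval $(0,t_*)$, with $t_*\le\infty$. The Wronskian $t^{n-1}(Y\phi^{(l)\prime}-Y'\phi^{(l)})$ vanishes at $0$ and is strictly increasing on this interval. Its limit at $t_*$ is nonpositive, which is a contradiction. Hence $\phi^{(l)}=0$.

By axial symmetry, $\phi$ is a multiple of $\partial_1\Phi$. The condition $\int Z\phi=0$ gives $\phi=0$, and then $\beta=0$.
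\end{proof}

\section{Analysis of the linearized equation}\label{appB}
\begin{proof}[Proof of Lemma \ref{lem:lin}]
The proof has three steps. The constants $C$ may depend on $\ell$, but not on $\ep$.

\textbf{Step 1. Coercivity.} Since $\lambda_1=-\omega^2$ and $\lambda_2>0$, every axisymmetric $v\in H^1(\Sigma)$ satisfies
\[
\int_\R\Big(\int_Bv_x^2\,dy+Q(v(x,\cdot))+(1+\omega^2)\langle v\rangle^2\Big)dx\ge\int_\Sigma\big(v_x^2+\min\{1,\lambda_2\}v^2\big).
\]
Together with the trace inequality on $B$, this shows that the form on the left is coercive in $H^1(\Sigma)$. Existence and uniqueness follow from the Lax--Milgram theorem. Testing with $\psi$ times a function of $x$ gives (3).

The operation $\langle\cdot\rangle$ commutes with multiplication by functions of $x$. We may therefore test with $e^{2\lambda_*\min\{|x|,N\}}v$, absorb the extra terms for small $\lambda_*$, and let $N\to\infty$. For the solution with interior datum $G$ and boundary datum $k$, both supported in $\{|x|\le\ell\}$, this gives
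\begin{equation}\label{agmon}
\|e^{\lambda_*|x|}v\|_{H^1(\Sigma)}\le C\big(\|G\|_{L^2}+\|k\|_{L^2}\big).
\end{equation}

\textbf{Step 2. The singular part.} Let $\zeta$ be a smooth radial cutoff, equal to $1$ on $\B_{d_0}$ and supported in $\B_{2d_0}$. Since $|\sigma|\le C\mathfrak m\ep^{-n}\mathbf 1_{\B_{2\ep}}$, in $\B_{2d_0}$ we have
\[
|\Gamma*\sigma|\le C\mathfrak m\rho^{7/4-n},\qquad|\nabla\Gamma*\sigma|\le C\mathfrak m\rho^{1-n}.
\]
Suppose next that $G$ is supported in $\B_{2d_0}$ and $|G|\le\rho^{-t}$, where $0\le t\le n-3/2$. Direct integration of the kernels gives
\begin{equation}\label{pot}
|\Gamma*G|\le C\rho^{-(t-1)_+},\qquad|\nabla\Gamma*G|\le C\rho^{-t}\quad\text{in }\B_{2d_0}.
\end{equation}
Define recursively
\begin{align*}
v_0&=\zeta\,\Gamma*\sigma,&G_1&=\sigma+E+\mathcal Lv_0,\\
v_i&=\zeta\,\Gamma*(\mathbf 1_{\B_{2d_0}}G_i),&G_{i+1}&=G_i+\mathcal Lv_i\qquad(1\le i\le n).
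\end{align*}
The terms containing derivatives of $\zeta$ are bounded by $C\mathfrak m$. Apart from them, $G_1=E+f_0'(U)v_0$ and $G_{i+1}=(1-\zeta)G_i+f_0'(U)v_i$. By \eqref{pot} and induction,
\[
|G_i|\le C\mathfrak m\rho^{-(n-1/2-i)_+}.
\]
Thus $|G_{n+1}|\le C\mathfrak m$, and $G_{n+1}=E$ outside $\B_{2d_0}$.

The function $v^\sharp=v_0+\dots+v_n$ is supported in $\B_{2d_0}$. By \eqref{pot}, $v^\sharp-v_0$ obeys the two bounds stated for $v-\Gamma*\sigma$ in (2). In particular, $|v^\sharp|\le C\mathfrak m|X|^{7/4-n}$ and $|\nabla v^\sharp|\le C\mathfrak m|X|^{1-n}$. Integrating in $y$, we obtain
\[
|\langle v^\sharp\rangle|\le C\mathfrak m,\qquad|\langle v^\sharp\rangle'(x)|\le C\mathfrak m\big(1+\big|\log|x|\big|\big).
\]
Hence $\|\langle v^\sharp\rangle\|_{C^{1/2}}\le C\mathfrak m$.

\textbf{Step 3. The regular part.} The function $v^\flat=v-v^\sharp$ solves
\[
-\mathcal Lv^\flat+(1+\omega^2)\langle v^\flat\rangle\psi=G_{n+1}-(1+\omega^2)\langle v^\sharp\rangle\psi,\qquad\mathcal Bv^\flat=k .
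\]
The right-hand side is supported in $\{|x|\le\ell\}$. It is bounded by $C\mathfrak m$ in $L^\infty(\Sigma)$ and in $C^{1/2}(\{r\ge R/4\})$. By \eqref{agmon} and the one-dimensional Sobolev embedding,
\[
\|v^\flat\|_{H^1(\Sigma_t)}+\|\langle v^\flat\rangle\|_{C^{1/2}([t-1,t+1])}\le C\mathfrak me^{-\lambda_*|t|}.
\]
We may now move the term $\langle v^\flat\rangle\psi$ to the right-hand side. Interior $W^{2,q}$ estimates and the Schauder estimates for the oblique derivative problem \cite[Chapters 6 and 9]{GT} give
\[
\|v^\flat\|_{C^1(\Sigma_t)}+\|v^\flat\|_{C^{2,1/2}(\Sigma_t\cap\{r\ge R/2\})}\le C\mathfrak me^{-\lambda_*|t|}.
\]
Combining this with Step 2 proves (1) and (2).
\end{proof}

\end{document}
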